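\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}

\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Op{\operatorname{Op}}
\def\tr{\operatorname{tr}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Wave fields beyond the Ehrenfest time]{Recovery of high frequency wave fields beyond the Ehrenfest time in general smooth media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superpositions of Gaussian beams recover waves of wavelength $\ep$ through caustics. In a general medium they have been justified only up to a small multiple of $\log(1/\ep)$, and longer times have required either weakly unstable or uniformly hyperbolic rays. We pass this barrier with no hypothesis on the dynamics of the rays. We use the leading order superposition of frozen beams over phase space, in which each beam follows one classical ray for the whole time, and we damp the rays whose Jacobi fields are far from logarithmically convex. For every smooth sound speed that is periodic, stationary random, or constant outside a ball, this superposition converges to the acoustic wave field in the energy norm, in mean square over the data, up to every multiple of $\log(1/\ep)$. For individual data, the error is controlled by the loss of norm of the superposition itself.
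\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the acoustic wave equation
\begin{equation}\label{pp}
[\partial_t^2-c(x)^2\Delta]u=0,\qquad (x,t)\in\R^n\times\R,
\end{equation}
where $c\ge c_0>0$ is bounded together with all its derivatives. The data are
\begin{equation}\label{ini}
(u,u_t)|_{t=0}=(A_{\rm in},\ep^{-1}B_{\rm in})\,e^{i(S_{\rm in}(x)+\xi\cdot x)/\ep},
\end{equation}
with $A_{\rm in},B_{\rm in}\in C_0^\infty(\R^n)$ and $S_{\rm in}$ smooth and real. The tilt $\xi$ ranges over a closed ball $\Xi$, as small as one likes, and $\nabla S_{\rm in}+\xi\neq0$ on the supports of the amplitudes.

Liu and Ralston \cite{LR} showed how to recover $u$ from Gaussian beams computed in phase space, and estimated the error on a fixed time interval. Liu, Runborg and Tanushev \cite{LRT} then proved that caustics cause no loss in such estimates. The restriction on time is more serious. If neighboring rays separate exponentially, a beam spreads to unit size at a time proportional to $\log(1/\ep)$, the Ehrenfest time; see \cite{CR}. The beams of fixed width introduced by Herman and Kluk \cite{HK} do not spread, but their amplitudes grow exponentially. Their superposition has been justified up to a small multiple of $\log(1/\ep)$ by Swart and Rousse \cite{SR} and Robert \cite{Ro}, and for hyperbolic systems on fixed time intervals by Lu and Yang \cite{LY}.

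The computations of Tomsovic and Heller \cite{TH} indicate that ray methods stay accurate long after the Ehrenfest time. The obstacle to a proof is that exponentially many rays reach each point, so that their errors cannot be added in absolute value. The rigorous results known to us that overcome this obstacle assume uniform hyperbolicity. Schubert \cite{Sch} reaches times of order $\ep^{-1/2}$ for special data on surfaces of constant negative curvature. Faure \cite{Fa} obtains a trace formula at any multiple of $\log(1/\ep)$ for Anosov maps, using correction terms of high order. See also \cite{FT,Moy} for Anosov flows. The rays of \eqref{pp} are rarely of this kind. Regular and chaotic regions can coexist, stable and unstable directions can be tangent, and for a given $c$ one seldom knows what the dynamics is.

Our aims are:
\begin{itemize}
\item[i)] to construct a leading order superposition over phase space in which each beam follows a single ray and is never restarted;
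\item[ii)] to prove that it converges for $0\le t\le K\log(1/\ep)$, for every $K$, whatever the rays do.
\end{itemize}
For (ii) we assume that the medium belongs to one of three classes:
\begin{itemize}
\item[(a)] $c$ is constant outside a ball, with arbitrary trapping;
\item[(b)] $c$ is periodic with respect to a lattice;
\item[(c)] $c$ is random, its law is invariant under a lattice of translations, and the bounds on $c$ are deterministic.
\end{itemize}
The expectation $\E$ is to be ignored in cases (a) and (b).

The superposition is
\begin{equation}\label{sol}
u^\ep(t,y)=\frac{c(y)}{(2\pi\ep)^n}\sum_\pm\int_{\Omega(0)}
a^\pm(t,X_0)\,g_{X^\pm_t}(y)\,\langle f^\pm,g_{X_0}\rangle\,dX_0 .
\end{equation}
Here $X_t^\pm$ is the bicharacteristic of $\pm c(x)|p|$ issued from $X_0$, $g_X$ is a Gaussian of width $\sqrt\ep$ centered at $X$, and $f^\pm$ are the two one-way parts of the data. The amplitude $a$ is the Herman--Kluk amplitude multiplied by $\exp(-\int_0^tV(X_s)ds)$, where the damping $V\ge0$ is computed from the linearized ray equations. Our main result, Theorem \ref{main}, gives
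\begin{equation}\label{est}
\lim_{\ep\to0}\ \E\int_\Xi\ \sup_{0\le t\le K\log(1/\ep)}\|(u^\ep-u)(t,\cdot)\|_E^2\,d\xi=0
\qquad\text{for every }K,
\end{equation}
where $\|e\|_E^2=\frac{\ep^2}2\int[c^{-2}|e_t|^2+|\nabla e|^2]dx$. The same $u^\ep$ serves for all $K$. Two further results hold for all data and do not need (a)--(c). The superposition approximates a damped propagator in operator norm with error $\ep^{1-o(1)}$ (Theorem \ref{opnorm}), and its true error is controlled by its own loss of norm (Theorem \ref{apost}).

The proof has two parts. First, by Oseledets' theorem, the logarithm of the length of every Jacobi field is nearly convex along most rays. Near convexity can be tested on short time intervals, and it prevents a beam from refocusing strongly at any later time. This passage from short to long intervals is in the spirit of the avalanche principle \cite{GS}. Second, we regard the error as another superposition, whose amplitude is a function of finitely many Taylor coefficients carried by the beams. In the absence of refocusing these coefficients depend mildly on their earlier values. Fourier analysis in the coefficients then lets us bound the error by means of the unitarity of the exact evolution.

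Discarding unstable trajectories is an established numerical device; see Kay \cite{Kay}. Our criterion is different, and keeps most chaotic rays. Adjoining the tangent plane of a wave front to phase space goes back to \cite{CV} and is central in \cite{FT}. The integration by parts in Section 3 is the one used in \cite{SR,Ro}.

The paper proceeds as follows. Section 2 defines the beams and the damping. Section 3 reduces \eqref{pp} to one-way equations and computes the residual. The residual is estimated in Section 4, and the effect of the damping in Section 5, where \eqref{est} is proved. Section 6 gives an example in which ordinary Gaussian beams fail on our time scale. Section 7 treats higher order superpositions.

Throughout, $\ell=\log(1/\ep)$, $K\geq1$ is fixed, $0\le t\le K\ell$, and $\ep$ is small. A quantity is \emph{tempered} if it is $O(\ep^{-\eta})$ for every $\eta>0$. We write $A\lessapprox B$ if $A\le RB$ with $R$ tempered. A \emph{tempered symbol} is a function $h$ on $\R^{2n}$ with $|\partial^\beta h|\lessapprox1$ for all $\beta$. Bounds may depend on $K$ and on orders of differentiation. They are uniform in the times, the ray, the tilt and the realization of the medium. Unmarked norms are $L^2$ norms or operator norms.

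\section{Phase space based frozen beam Ansatz}
Write $X=(x,p)$ and $\zeta=x+ip$, and set
$$
g_X(y)=(\pi\ep)^{-n/4}\exp\Big(\frac i\ep\,p\cdot(y-x)-\frac{|y-x|^2}{2\ep}\Big).
$$
The map $f\mapsto(2\pi\ep)^{-n/2}\langle f,g_X\rangle$ is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$. Following \cite{LR}, we split the data into
\begin{equation}\label{fpm}
f^\pm=f^\pm_\xi=\frac1{2c}\Big(A_{\rm in}\pm\frac{iB_{\rm in}}{c|\nabla S_{\rm in}+\xi|}\Big)e^{i(S_{\rm in}+\xi\cdot x)/\ep}.
\end{equation}
Let $\Omega(0)$ be a bounded open set whose closure avoids $p=0$, and which contains $(x,\nabla S_{\rm in}(x)+\xi)$ for all $\xi\in\Xi$ and all $x$ in the supports of the amplitudes.

Choose a real $\varphi\in C_0^\infty(0,\infty)$ with $\varphi(s)=s$ near the range of $c(x)|p|$ on $\overline{\Omega(0)}$, and put
$$
H(x,p)=\pm\varphi(c(x)|p|).
$$
This does not change the rays issued from $\Omega(0)$, and it makes all derivatives of $H$ bounded. We fix the sign and usually omit it. The rays and their actions are defined by
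$$
\dot x_t=H_p,\qquad \dot p_t=-H_x,\qquad \dot S=p_t\cdot\dot x_t-H,\qquad S(0,X_0)=0 .
$$
By homogeneity, $S=0$ for $X_0\in\Omega(0)$. A \emph{Jacobi field} is a function $Y(t)=(\partial X_t/\partial X_0)Y(0)$ with $Y(0)\in\mathbb C^{2n}\setminus0$. If $\lambda\ge1$ bounds the Hessian of $H$, Gronwall's inequality gives
\begin{equation}\label{gron}
\Big|\frac d{dt}\log|Y(t)|\Big|\le\lambda,\qquad
|\partial_{X_0}^\beta X_t|\le C_\beta e^{\lambda|\beta||t|}\quad(\beta\ne0).
\end{equation}

With $\partial/\partial\zeta_0=\frac12(\partial_{x_0}-i\partial_{p_0})$, define the $n\times n$ matrices
$$
Z=\frac{\partial\zeta_t}{\partial\zeta_0},\qquad
\tilde Z=\frac{\partial\bar\zeta_t}{\partial\zeta_0},\qquad W=\tilde ZZ^{-1}.
$$
Let $Y$ be the Jacobi field with $Y(0)=\frac12(e,-ie)$, $e\in\mathbb C^n$. The parallelogram law and the conservation of the symplectic form give
\begin{equation}\label{sympl}
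|Ze|^2+|\tilde Ze|^2=2|Y|^2,\qquad |Ze|^2-|\tilde Ze|^2=|e|^2,\qquad Z^\top\tilde Z=\tilde Z^\top Z .
\end{equation}
Thus $Z$ is invertible, $W$ is symmetric, and $\|W\|<1$. Since $\dot\zeta_t=-2iH_{\bar\zeta}$,
\begin{align}
\dot Z&=BZ,\qquad B=-2i(H_{\bar\zeta\zeta}+H_{\bar\zeta\bar\zeta}W),\label{Z}\\
\dot W&=2i(H_{\zeta\zeta}+H_{\zeta\bar\zeta}W+WH_{\bar\zeta\zeta}+WH_{\bar\zeta\bar\zeta}W).\label{ric}
\end{align}
Equation \eqref{ric} is the Riccati equation of Gaussian beam theory. Indeed $W=(I-i\bar M)(I+i\bar M)^{-1}$, where $M$ is the Hessian of the beam with $M(0)=iI$.

We now define the damping. Let $J=J(\ep)$ be integers with $J\to\infty$ and $J^4\le\ell$, and put $L=\ell/J$. Then $e^{L}$ is tempered and $L/J^2\to\infty$. The \emph{convexity defect} of a ray is
\begin{equation}\label{defect}
d_L(X_0)=\sup_Y\ \log\frac{|Y(L)|^2}{|Y(0)|\,|Y(2L)|},
\end{equation}
where the supremum is over its Jacobi fields. By \eqref{gron}, $|d_L|\le2\lambda L$, and $d_L$ has Lipschitz constant $O(e^{6\lambda L})$. Its mollification $\tilde d_L$ at scale $e^{-7\lambda L}$ therefore satisfies $|\tilde d_L-d_L|\le1$. Fix a smooth $\psi:\R\to[0,1]$ that vanishes on $(-\infty,2]$ and equals $1$ on $[3,\infty)$, and set
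$$
V=\ell^2\,\psi(J^2\tilde d_L/L).
$$
This is a tempered symbol, and
\begin{equation}\label{V}
V=0\ \text{ where }d_L\le L/J^2,\qquad V=\ell^2\ \text{ where }d_L\ge4L/J^2 .
\end{equation}
The amplitude in \eqref{sol} is
\begin{equation}\label{amp}
a(t,X_0)=(\det Z)^{1/2}\chi_t(X_0),\qquad \chi_t(X_0)=\exp\Big(-\int_0^tV(X_s)\,ds\Big),
\end{equation}
with the root continuous in $t$ and equal to $1$ at $t=0$.

We say that a ray \emph{survives until $t$} if $\int_0^tV(X_s)ds<\ell^2$. This is an open condition on $X_0$. By \eqref{gron}, $|\det Z|^{1/2}\le\ep^{-C_0}$ for some $C_0=C_0(K)$. Hence $a=O(\ep^\infty)$ on the rays that do not survive. The surviving rays do not refocus, in the following sense.

\begin{lem}\label{norefocus}
If a ray survives until $t\le K\ell$, then
$$
\|Z(s)Z(s')^{-1}\|\lessapprox1\qquad\text{for }0\le s\le s'\le t .
$$
\end{lem}
\begin{proof}
We may assume $t\ge1$. The function $s\mapsto d_L(X_s)$ is $4\lambda$-Lipschitz. If it exceeded $5L/J^2$ somewhere in $[0,t]$, then $V(X_s)$ would equal $\ell^2$ on a subinterval of length one, contrary to survival.

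Let $Y$ be as in \eqref{sympl}, and put $\phi_j=\log|Y(jL)|$. We have just shown that
$$
\phi_{j+2}-\phi_{j+1}\ge\phi_{j+1}-\phi_j-5L/J^2\qquad(0\le jL\le t).
$$
By \eqref{sympl}, $|Y(L)|^2\ge\frac12|e|^2=|Y(0)|^2$, so $\phi_1-\phi_0\ge0$. Since $j\le KJ$, each increment $\phi_{j+1}-\phi_j$ is at least $-5KL/J$. Therefore $\phi_{j'}-\phi_j\ge-5K^2L$ for $j\le j'\le t/L$. Using \eqref{gron} between multiples of $L$, we obtain
$$
|Y(s)|\le e^{(5K^2+2\lambda)L}|Y(s')| .
$$
The factor is tempered, and $|Y|\le|Ze|\le\sqrt2\,|Y|$ by \eqref{sympl}.
\end{proof}

\section{Recovery of the wave field from one-way superpositions}
Let $\Op$ denote semiclassical Weyl quantization. We use the standard symbol calculus and the Calder\'on--Vaillancourt theorem \cite[Chapter 4]{Zw}. Put
$$
\Lambda=(-c\Delta c)^{1/2},\qquad \hat H=\pm\varphi(\ep\Lambda),\qquad U(t)=e^{-it\hat H/\ep}.
$$
The Weyl symbol of $\ep^2\Lambda^2$ is $c^2|p|^2+O(\ep^2)$. By the functional calculus \cite[Chapter 8]{DS}, $\hat H=\Op(H+\ep^2H_2)$, where $H_2$ and all its derivatives are bounded uniformly in $\ep$.

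For a function $b(t,X_0)$ define
$$
I_t[b]f=(2\pi\ep)^{-n}\int_{\R^{2n}}b\,a\,e^{iS/\ep}\,g_{X_t}\,\langle f,g_{X_0}\rangle\,dX_0,\qquad I_t=I_t[1].
$$
Inside the brackets, functions on phase space are evaluated at $X_t$. The operator $I_0$ is the identity. Since the flow preserves volume,
\begin{equation}\label{crude}
\|I_t[b]\|\le\sup|ab|\le\ep^{-C_0}\sup|b| .
\end{equation}
Up to a constant, the same bound holds if $g_{X_t}$ is replaced by a wave packet
$$
\ep^{-n/4}e^{ip_t\cdot(y-x_t)/\ep}\phi_{X_0}\big((y-x_t)/\sqrt\ep\big)
$$
whose profile $\phi_{X_0}$ stays in a bounded subset of the Schwartz space. Indeed its inner product with $g_X$ is $O((1+|X-X_t|/\sqrt\ep)^{-2n-1})$, and Schur's lemma applies.

\begin{lem}\label{reduce}
The solution $u$ of \eqref{pp}, \eqref{ini} and the superposition \eqref{sol} satisfy
$$
\|(u^\ep-u)(t,\cdot)\|_E\le C\sum_\pm\Big(\|(I_t-U(t))f^\pm\|+\|(\ep\partial_t+i\hat H)I_tf^\pm\|\Big)+C\ep,
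$$
where each term uses the corresponding sign of $H$.
\end{lem}
\begin{proof}
The function $v=u/c$ solves $v_{tt}+\Lambda^2v=0$, and $2\|u\|_E^2=\|\ep v_t\|^2+\|\ep\Lambda v\|^2$. Choose $\varphi_1\in C_0^\infty(0,\infty)$ supported where $\varphi(s)=s$, and equal to $1$ near the range of $c|p|$ on $\overline{\Omega(0)}$. Then $\varphi_1(\ep\Lambda)$ reproduces $f^\pm$, and each $g_{X_t}$ with $X_0\in\Omega(0)$, up to $O(\ep^\infty)$ in every Sobolev norm. The calculus also gives
$$
\ep\Lambda f^\pm=c|\nabla S_{\rm in}+\xi|f^\pm+O_{L^2}(\ep).
$$
By \eqref{fpm} and conservation of energy, $v$ differs from $\sum_\pm e^{\mp it\Lambda}f^\pm$ by $O(\ep)$ in energy for all $t$. The same is then true with $\sum_\pm U(t)f^\pm$.

Outside $\Omega(0)$, the coefficient $\langle f^\pm,g_{X_0}\rangle$ is $O(\ep^N(1+|X_0|)^{-N})$ for every $N$. So $u^\ep/c=\sum_\pm I_tf^\pm+O(\ep^\infty)$ in energy. It remains to estimate the energy of $(I_t-U(t))f^\pm$. On this function $\ep\Lambda$ may be replaced by the bounded operator $\varphi(\ep\Lambda)$, with error $O(\ep^\infty)$. For the time derivative use
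\[
\ep\partial_t(I_t-U(t))=-i\hat H(I_t-U(t))+(\ep\partial_t+i\hat H)I_t .\qedhere
\]
\end{proof}

To compute the residual we introduce
$$
D_i=\sum_j(Z^{-1})_{ji}\frac{\partial}{\partial\zeta_{0,j}},\qquad \sigma=\log\frac a{\det Z}.
$$
Then $D\zeta_t=I$ and $D\bar\zeta_t=W$, the fields $D_i$ commute, and $\dot\sigma=-\frac12\tr B-V$. A \emph{beam polynomial} is a polynomial in the entries of $D^\alpha W$, $|\alpha|\ge0$, and in $D^\alpha\sigma$, $|\alpha|\ge1$.

\begin{lem}\label{expand}
Let $b$ be smooth, with bounded derivatives for each $\ep$, and with $|b|\le\ep^{-C}$. Let $h$ satisfy $|\partial^\beta h|\lessapprox\ep^{-|\beta|/4}$ for all $\beta$. For any $N$, up to $O(\ep^N)$ in operator norm,
\begin{align}
\Op(h)I_t[b]&=I_t\Big[hb+\sum_{l\ge1}\ep^l\sum_{|\beta|+|\gamma|\le2l}c_{l\beta\gamma}\,\partial^\beta h\,D^\gamma b\Big],\label{comp}\\
\Big(\partial_t+\frac i\ep\hat H\Big)I_t[b]&=I_t\Big[\partial_tb-Vb+\sum_{l\ge1}\ep^lP_lb\Big].\label{evol}
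\end{align}
The sums are finite, and the $c_{l\beta\gamma}$ are beam polynomials. Each $P_l$ is a differential operator in $D$ of order at most $2l$. Its coefficients are sums of beam polynomials multiplied by derivatives of $H$ or $H_2$.
\end{lem}
\begin{proof}
Put $z=y-x_t$ and $G=e^{iS/\ep}g_{X_t}(y)\overline{g_{X_0}(y')}$. Since $dS=p_t\cdot dx_t-p_0\cdot dx_0$, the differential of $G$ in $X_0$ is given by
$$
\ep\,dG=\big(z\cdot d\zeta_t+(y'-x_0)\cdot d\bar\zeta_0\big)G .
$$
Hence $\ep D_iG=z_iG$. The fields $(\det Z)D_i$ are divergence free, by Piola's identity. Apply the superposition to a Schwartz function and integrate by parts. For any amplitude $q$ that is polynomial in $z$, this permits the exact replacement
\begin{equation}\label{ibp}
z_iq\ \longrightarrow\ -\ep(D_i+D_i\sigma)q,\qquad\text{where }D_iz_j=-\tfrac12(\delta_{ij}+W_{ij}).
\end{equation}
By induction, $z^\alpha b$ is replaced by a sum of terms $\ep^lc\,D^\gamma b$, where $c$ is a beam polynomial and $|\gamma|\le2l-|\alpha|$.

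Expand $h$ in a Taylor series about $X_t$. The Weyl quantization of $(X-X_t)^\beta$ multiplies $g_{X_t}$ by a linear combination of the monomials $\ep^jz^\alpha$ with $2j+|\alpha|=|\beta|$. In the variable $X'=(X-X_t)/\sqrt\ep$, the Taylor remainder of order $N'$ and all its derivatives are $\lessapprox\ep^{N'/4}(1+|X'|)^{N'}$. It therefore produces a wave packet whose profile has Schwartz seminorms $\lessapprox\ep^{N'/4}$. For large $N'$ its contribution is $O(\ep^N)$, by the extension of \eqref{crude}. Applying \eqref{ibp} to the other terms gives \eqref{comp}. Here a field $D_i$ that falls on $h$ acts as $\partial_{\zeta_i}+\sum_kW_{ki}\partial_{\bar\zeta_k}$.

For \eqref{evol}, Hamilton's equations show that $i\ep\partial_t$ acts on $e^{iS/\ep}g_{X_t}$ as the quantization of the first order Taylor polynomial of $H$. These terms cancel. The quadratic Taylor term multiplies $g_{X_t}$ by
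$$
\ep\tr H_{\bar\zeta\zeta}+2z\cdot H_{\bar\zeta\bar\zeta}z-\ep\tr H_{\bar\zeta\bar\zeta}.
$$
After \eqref{ibp}, its part of order $\ep$ is $\ep\tr(H_{\bar\zeta\zeta}+H_{\bar\zeta\bar\zeta}W)=\frac{i\ep}2\tr B$. Multiplying by $i/\ep$ and adding $\dot a/a=\frac12\tr B-V$ leaves $-V$. Every other term from $H$ comes from a Taylor term of degree at least two. Before division by $\ep$ it carries a factor $\ep^{l+1}$, $l\ge1$, and at most $2l$ derivatives of $b$. The contribution of $H_2$ is covered by \eqref{comp}.
\end{proof}

Taking $b=1$, one sees that $I_t$ solves a damped equation up to $\ep$ times another superposition. The bound \eqref{crude} for that superposition is useless once $C_0(K)>1$. In the next section we replace it by a tempered bound.

\section{Propagation of the error in operator norm}
We first collect the beam coefficients in a closed system of ordinary differential equations. Let $\cD=(D,\bar D)$, and let $\cD^l\phi$ be the array of all ordered $l$-fold derivatives of $\phi$ by these $2n$ vector fields. The \emph{state of order $m$} of a beam is
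$$
w(t)=(w_0,w_1,\dots,w_{2m})=(W,\cD W,\dots,\cD^mW,\cD\sigma,\dots,\cD^m\sigma).
$$
We regard it as a point of a real Euclidean space $E_m$, in which $w_0$ ranges over the complex symmetric matrices. Note that $w(0)=0$.

For an array $\tau$, viewed as a multilinear form, let $B\star\tau$ be the sum of the forms obtained by inserting $B$ in one argument at a time. In an argument belonging to $\bar D$ we insert $\bar B$ instead. By \eqref{Z}, the solution operator of $\dot\tau+B\star\tau=0$ from time $s$ to time $s'$ inserts $Z(s)Z(s')^{-1}$, or its conjugate, in every argument.

The derivative of the right side of \eqref{ric} with respect to $W$ is $\delta W\mapsto-B^\top\delta W-\delta W\,B=-B\star\delta W$. Moreover $[\partial_t,D_i]=-\sum_kB_{ki}D_k$, and $\cD X_t$ is an affine function of $W$ and $\bar W$. Applying $\cD^l$ to the equations for $W$ and $\sigma$, we obtain the triangular system
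\begin{equation}\label{tri}
\dot w_j+B\star w_j=Q_j(X_t,w_0,\dots,w_{j-1}),\qquad 1\le j\le2m .
\end{equation}
Each $Q_j$ is a polynomial in $w_0,\dots,w_{j-1}$ and their conjugates, with tempered symbols as coefficients. Since $W$ and $B$ are bounded, induction on $j$ and Lemma \ref{norefocus} give
\begin{equation}\label{wbound}
|w(t)|\le\ep^{-C_m}\ \text{ on all rays},\qquad |w(t)|\lessapprox1\ \text{ on rays surviving until }t .
\end{equation}

Let $\cA$ be the class of $\ep$-dependent smooth functions $F$ on $\R^{2n}\times E_m$, for some fixed $m$, such that for all $\beta,\gamma$
$$
|\partial_X^\beta\partial_w^\gamma F|\lessapprox\ep^{-|\beta|/4}(1+|w|)^{C_{\beta\gamma}} .
$$
When $F$ depends on parameters, these bounds are required to be uniform. We write $I_t[F]$ for the superposition with $b=F(X_t,w(t))$. By the chain rule, $D_i$ maps $\cA$ into $\ep^{-1/4}\cA$, with $m$ increased by one. Put
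$$
e_\nu(w)=e^{i\nu\cdot w},\qquad \nu\in E_m .
$$

\begin{lem}\label{pull}
Let $0\le s\le t\le K\ell$, $t-s\le\ell/(4\lambda)$, and $|\nu|\lessapprox1$. There is $F\in\cA$ such that $e_\nu(w(t))=F(X_s,w(s))$ on every ray that survives until $t$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the set of the points $(X_s,w(s))$ of these rays. Let $R_0\ge1$ be the tempered bound in Lemma \ref{norefocus}, and put $R=(\ell R_0)^5$. Let $\mathcal O$ consist of the points $(X',w')$ for which
$$
|X'-X|<\ep^{1/4}/R,\qquad |w'-w|<1/R\qquad\text{for some }(X,w)\in\Sigma .
$$
Solve Hamilton's equations, \eqref{ric} and \eqref{tri} on $[s,t]$, starting from such a point. The two rays stay within $1/R$ of each other, since $e^{\lambda(t-s)}\le\ep^{-1/4}$. As long as $\delta W=W'-W$ has norm at most one,
$$
\delta\dot W+B\star\delta W=O(R^{-1}+|\delta W|^2),
$$
and so $\sup|\delta W|\le C\ell R_0^2(R^{-1}+\sup|\delta W|^2)$. By continuity, $W'$ exists on $[s,t]$ and
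$$
|W'-W|+|B'-B|\le C\ell R_0^2/R .
$$
In particular $\ell R_0|B'-B|\to0$. Duhamel's formula then shows that the solution of $\dot Z'=B'Z'$ satisfies $\|Z'(s_1)Z'(s_2)^{-1}\|\le2R_0$ for $s\le s_1\le s_2\le t$. Thus the forward solution operators of $\partial_t+B'\star$ are tempered. By \eqref{tri}, the whole solution $w'$ is tempered on $[s,t]$.

Now apply $\partial_X^\beta\partial_w^\gamma$, taken with respect to the starting point, to \eqref{ric} and \eqref{tri}. The derivative of $w'_j$ solves an equation with left side $\partial_t+B'\star$. The right side involves derivatives of the ray, derivatives of $w'$ of lower order, and derivatives of the same order of $w'_0,\dots,w'_{j-1}$. In each product the orders of differentiation in $X$ add up to $|\beta|$. Using \eqref{gron}, and induction first on $|\beta|+|\gamma|$ and then on $j$, we find
$$
|\partial_X^\beta\partial_w^\gamma w'(t)|\lessapprox\ep^{-|\beta|/4}\qquad\text{on }\mathcal O .
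$$
Mollifying an indicator function in the variables $(R\ep^{-1/4}X,Rw)$ gives a function $\theta\in\cA$ that is supported in $\mathcal O$ and equals $1$ on $\Sigma$. Take $F=\theta\,e_\nu(w'(t))$.
\end{proof}

Derivatives in $w$ thus cost no power of $\ep$, although derivatives in $X$ do. The next lemma removes the dependence on $X$. Define
$$
\cN(\kappa,m,R)=1+\sup\big\{\|I_t[e_\nu]\|:\ 0\le t\le\kappa\ell,\ \nu\in E_m,\ |\nu|\le R\big\}.
$$
This quantity increases with each argument. By \eqref{crude} it is at most $1+\ep^{-C_0}$ for $\kappa\le K$, whatever $m$ and $R$ may be.

\begin{lem}\label{sep}
For $F\in\cA$ there are an integer $m$ and a tempered $R$ such that $\|I_t[F]\|\lessapprox\cN(\kappa,m,R)$ whenever $0\le t\le\kappa\ell\le K\ell$.
\end{lem}
\begin{proof}
By \eqref{wbound} and \eqref{crude}, we may cut $F$ off to a ball of tempered radius in $w$, at a cost $O(\ep^\infty)$. Then
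$$
F=\int h_\nu(X)e_\nu(w)\,d\nu,\qquad |\partial^\beta h_\nu|\lessapprox\ep^{-|\beta|/4}(1+|\nu|)^{-N}\quad\text{for all }\beta,N .
$$
Let $R\ge1$ be the least number for which $\int_{|\nu|>R}\sup|h_\nu|\,d\nu\le\ep^{C_0}$ for all values of the parameters. For each $\eta>0$, the radius $\ep^{-\eta}$ has this property when $\ep$ is small. Hence $R$ is tempered. By \eqref{crude}, the region $|\nu|>R$ contributes $O(1)$ to $I_t[F]$.

On $|\nu|\le R$ use \eqref{comp} with $h=h_\nu$ and $b=e_\nu$. The function $D^\gamma e_\nu$ is $e_\nu$ times a polynomial in $\nu$ and in a state of higher order. Also $\ep^l\ep^{-|\beta|/4}\le\ep^{1/2}$ when $l\ge1$ and $|\beta|\le2l$. Therefore
$$
I_t[F]=\int_{|\nu|\le R}\Op(h_\nu)I_t[e_\nu]\,d\nu+\ep^{1/2}I_t[F_1]+O(1),\qquad F_1\in\cA .
$$
The Calder\'on--Vaillancourt theorem gives $\|\Op(h_\nu)\|\lessapprox1$, so the integral has the required bound. Repeat the argument with $F_1$, enlarging $m$ and $R$. After more than $2C_0$ repetitions the last term is $O(1)$, by \eqref{crude} and \eqref{wbound}.
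\end{proof}

\begin{lem}\label{key}
For every $F\in\cA$ we have $\sup_{0\le t\le K\ell}\|I_t[F]\|\lessapprox1$.
\end{lem}
\begin{proof}
By Lemma \ref{sep}, it suffices to prove for $\kappa=K$ that
\begin{equation}\label{ind}
\cN(\kappa,m,R)\lessapprox1\quad\text{for all $m$ and all tempered $R$}.
\end{equation}
This holds for $\kappa=0$, since $I_0[e_\nu]$ is the identity. Assume it for some $\kappa$, and let $\kappa'=\min(K,\kappa+1/(4\lambda))$.

Take $t_0=\kappa\ell\le t\le\kappa'\ell$ and $|\nu|\le R$. For $t_0\le s\le t$ put
$$
b(s,X_0)=e_\nu(w(t))\,\chi_{t-s}(X_s).
$$
Then $\partial_sb=Vb$. By \eqref{evol} and Duhamel's formula,
\begin{equation}\label{duh}
I_t[e_\nu]=U(t-t_0)I_{t_0}[b]+\sum_{l\ge1}\ep^l\int_{t_0}^tU(t-s)I_s[P_lb]\,ds+O(1).
\end{equation}
Let $F_s$ be the function of Lemma \ref{pull} multiplied by $\chi_{t-s}(X)$. By \eqref{gron},
$$
|\partial^\beta\chi_{t-s}|\lessapprox\ep^{-|\beta|/4}\chi_{t-s},
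$$
so $F_s\in\cA$. On the open set of rays that survive until $t$, the amplitudes $b$ and $F_s$ agree, and so do their derivatives. On the other rays, $aD^\gamma b$ and $aD^\gamma F_s$ are both bounded by a power of $\ep$ times
$$
\chi_s(X_0)\chi_{t-s}(X_s)=\chi_t(X_0)\le e^{-\ell^2}.
$$
We may therefore replace $b$ by $F_s$ in \eqref{duh}.

Now $\ep^lP_lF_s\in\ep^{1/2}\cA$, and $U$ is unitary. Lemma \ref{sep} provides $m'$ and a tempered $R'$ with
$$
\cN(\kappa',m,R)\lessapprox\cN(\kappa,m',R')+\ep^{1/2}\cN(\kappa',m',R').
$$
The first term on the right is tempered by assumption. Apply the inequality again to the second term, and continue. After more than $2C_0$ steps, the bound $\cN\le1+\ep^{-C_0}$ gives \eqref{ind} for $\kappa'$. Finitely many increments of $\kappa$ reach $K$.
\end{proof}

For a bounded function $h$ on phase space, let $T(h)=I_0[h]$ be its anti-Wick quantization. This is a compression of multiplication by $h$. Hence $T$ preserves order, and
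\begin{equation}\label{kad}
T(h)^*T(h)\le T(|h|^2).
\end{equation}
The Weyl symbol of $T(h)$ is $e^{\ep\Delta_X/4}h$, so $\|T(h)-\Op(h)\|\lessapprox\ep$ for tempered symbols. Since $T(V)\ge0$, the damped propagator
$$
U_V(t)=\exp\big(-it\hat H/\ep-t\Op(V)\big)
$$
has norm at most $2$ for $0\le t\le K\ell$.

\begin{thm}\label{opnorm}
Let $c\ge c_0>0$ be bounded with all its derivatives. For every $K$, uniformly for $0\le t\le K\log(1/\ep)$,
$$
\|I_t-U_V(t)\|\lessapprox\ep,\qquad \|(\ep\partial_t+i\hat H)I_t\|\lessapprox\ep .
$$
\end{thm}
\begin{proof}
Add \eqref{evol} and \eqref{comp}, with $b=1$ and $h=V$. Since $V$ is a tempered symbol,
$$
\Big(\partial_t+\frac i\ep\hat H+\Op(V)\Big)I_t=\ep I_t[F]+O(\ep),\qquad F\in\cA .
$$
By Lemma \ref{key}, the right side has norm $\lessapprox\ep$. Duhamel's formula gives the first estimate. The second follows because $\|\Op(V)I_t\|\lessapprox1$.
\end{proof}

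\section{Control of the damping error}
It remains to compare $U_V$ with $U$. We do so on intervals of length $L$, where the usual symbol calculus is valid. Only $O(J)$ such intervals are needed.

\begin{lem}\label{egorov}
For $0\le\tau\le L$ we have $\|U_V(\tau)-U(\tau)T(\chi_\tau)\|\lessapprox\ep$.
\end{lem}
\begin{proof}
Let $h(s)$ solve the Liouville equation
$$
\partial_sh+H_p\cdot\nabla_xh-H_x\cdot\nabla_ph+Vh=0,
$$
with $h(0)$ a tempered symbol. By \eqref{gron}, $h(s)$ is a tempered symbol, uniformly for $0\le s\le L$. The product and commutator formulas give
$$
\Big\|\Big(\partial_s+\frac i\ep\hat H+\Op(V)\Big)\Op(h(s))U(s)\Big\|\lessapprox\ep .
$$
Hence $\|U_V(\tau)\Op(h(0))-\Op(h(\tau))U(\tau)\|\lessapprox\ep$. Use this once with $h(0)=1$, and once with $V$ replaced by $0$ and $h(0)=\chi_\tau$. In both cases $h(\tau,X_\tau)=\chi_\tau(X_0)$. Subtracting, and replacing $\Op(\chi_\tau)$ by $T(\chi_\tau)$, proves the lemma.
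\end{proof}

A first consequence is an error bound that can be evaluated from the computed field.

\begin{thm}\label{apost}
Under the hypothesis of Theorem \ref{opnorm}, for every $\eta>0$, $f\in L^2$ and $0\le t\le K\ell$,
$$
\|(I_t-U(t))f\|^2\le2(KJ+1)\big(\|f\|^2-\|I_tf\|^2\big)+C_\eta\ep^{1-\eta}\|f\|^2 .
$$
\end{thm}
\begin{proof}
Divide $[0,t]$ into $N\le KJ+1$ intervals of lengths $\tau_j\le L$. Put $T_j=T(\chi_{\tau_j})$, $f_0=f$ and $f_{j+1}=U(\tau_j)T_jf_j$. Theorem \ref{opnorm} and Lemma \ref{egorov} give $\|I_tf-f_N\|\lessapprox\ep\|f\|$. Since $0\le T_j\le1$, we have $(1-T_j)^2\le1-T_j^2$. Consequently
\[
\|U(t)f-f_N\|^2\le N\sum_j\|(1-T_j)f_j\|^2\le N\big(\|f\|^2-\|f_N\|^2\big).\qedhere
\]
\end{proof}

We now show that few rays are damped. In cases (b) and (c) let $Q$ be a cell of the lattice, and in case (a) let $Q=\R^n$. For a set $\cB\subset\R^{2n}$, which may depend on the medium, put
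$$
\mu(\cB)=\E\,\big|\cB\cap(Q\times\R^n)\big| .
$$
Define
$$
\cB(L,\eta)=\Big\{X_0:\ \sup_{0\le s\le L}d_L(X_s)>\eta L\Big\}.
$$
The reflection $p\mapsto-p$ shows that its measure is the same for the two signs of $H$.

\begin{lem}\label{few}
In each of the cases \emph{(a)--(c)}, and for every $\eta>0$, we have $\mu(\cB(L,\eta))\to0$ as $L\to\infty$.
\end{lem}
\begin{proof}
We use Oseledets' theorem \cite{Os} in the following form. Consider a linear differential equation with bounded coefficients, driven by a flow that preserves a finite measure. For almost every orbit, the solution space is a direct sum of subspaces $\mathcal E_i$ with two properties. First, $t^{-1}\log(|Y(t)|/|Y(0)|)$ tends to a limit $\lambda_i$, uniformly for $Y\in\mathcal E_i\setminus 0$. Second, the projections associated with this splitting at time $t$ have norm $e^{o(t)}$.

On such an orbit, decompose a complex solution as $Y=\sum Y_i$. Then
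$$
\log|Y(t)|=\max_i\big(\lambda_it+\log|Y_i(0)|\big)+o(L),\qquad 0\le t\le3L,
$$
uniformly in $Y$ and $t$. The maximum is a convex function of $t$. Hence
\begin{equation}\label{oL}
\sup_{0\le s\le L}d_L(X_s)\le o(L).
\end{equation}

Outside the invariant set $\mathcal S=\{c(x)|p|\in\operatorname{supp}\varphi\}$ we have $d_L=0$. In cases (b) and (c), the rays define a flow on pairs (medium, point of $\mathcal S$) modulo lattice translations. This flow preserves the finite measure $\mu$. So \eqref{oL} holds almost everywhere, and the lemma follows by dominated convergence.

In case (a), let $\mathcal S_0$ be the part of $\mathcal S$ over a closed ball outside which $c$ is constant. It has finite measure, and a ray that leaves it never returns. Let $\mathcal T$ be the set of points whose whole orbit lies in $\mathcal S_0$. The preceding argument applies on $\mathcal T$.

The set of points whose forward orbit lies in $\mathcal S_0$ has finite measure, and its forward images have the same measure and decrease to $\mathcal T$. It therefore differs from $\mathcal T$ by a null set. The same holds for backward orbits. For $\tau>0$, let $\mathcal S_\tau$ be the set of points of $\mathcal S_0\setminus\mathcal T$ whose orbit spends time at least $\tau$ in $\mathcal S_0$. It follows that $|\mathcal S_\tau|\to0$ as $\tau\to\infty$.

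Put $\delta=\eta/(8\lambda)$. Outside the ball, the linearized flow and its inverse grow at most linearly. If a ray spends time at most $\delta L$ in $\mathcal S_0$ during $[0,3L]$, the left side of \eqref{oL} is therefore at most $4\lambda\delta L+C\log L$. This is less than $\eta L$ for large $L$. Thus every ray issued from $\cB(L,\eta)\setminus\mathcal T$ spends time at least $\delta L$ in $\mathcal S_{\delta L}$ during $[0,3L]$. Integrating over these rays and using the invariance of volume gives
\[
\delta L\,|\cB(L,\eta)\setminus\mathcal T|\le3L\,|\mathcal S_{\delta L}|=o(L).\qedhere
\]
\end{proof}

Put $\cB_\ep=\cB(L,J^{-2})$, with $L=\ell/J$ as before. We can now prove the main result.

\begin{thm}\label{main}
Let $c$ belong to one of the classes \emph{(a)--(c)}. Let $u$ solve \eqref{pp}, \eqref{ini}, and let $u^\ep$ be the superposition \eqref{sol} with the amplitudes \eqref{amp}. For every $K$ and every $\eta>0$ there is a constant $C$ such that, for small $\ep$,
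\begin{equation}\label{final}
\E\int_\Xi\ \sup_{0\le t\le K\log(1/\ep)}\|(u^\ep-u)(t,\cdot)\|_E^2\,d\xi\le C\big(J^2\mu(\cB_\ep)+\ep^{2-\eta}\big).
\end{equation}
If $J(\ep)$ tends to infinity slowly enough, independently of $K$, the right side tends to zero. In that case there are times $T_\ep$ with $T_\ep/\log(1/\ep)\to\infty$ such that
$$
\lim_{\ep\to0}\ \E\int_\Xi\ \sup_{0\le t\le T_\ep}\|(u^\ep-u)(t,\cdot)\|_E^2\,d\xi=0 .
$$
\end{thm}
\begin{proof}
Put $G=T(1_{\cB_\ep})^{1/2}$. By \eqref{V}, $0\le1-\chi_\tau\le1_{\cB_\ep}$ for $0\le\tau\le L$. Hence \eqref{kad} gives $\|T(1-\chi_\tau)f\|\le\|Gf\|$. Let $t_j=\min(jL,t)$ and $\tau_j=t_{j+1}-t_j$. Then
$$
U_V(t)-U(t)=\sum_jU_V(t-t_{j+1})\big(U_V(\tau_j)-U(\tau_j)\big)U(t_j).
$$
Lemma \ref{egorov} and Theorem \ref{opnorm} now give, for every $f$,
\begin{equation}\label{tele}
\sup_{0\le t\le K\ell}\|(I_t-U(t))f\|\le2\sum_{0\le j\le KJ}\|GU(jL)f\|+C\ep^{1-\eta/2}\|f\| .
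\end{equation}

We next average over the tilt. Let $Q'$ be a finite union of lattice translates of $Q$ containing the supports of the data; in case (a) take $Q'=\R^n$. The amplitude in \eqref{fpm} is smooth in $\xi$ near $\Xi$. Cut it off in $\xi$, expand it in a Fourier series in $\xi$, and apply Plancherel's theorem to each term. This yields
$$
\int_\Xi|\langle\phi,f_\xi^\pm\rangle|^2d\xi\le C\ep^n\|1_{Q'}\phi\|^2\qquad(\phi\in L^2).
$$
For a bounded operator $\mathcal K$, let $\phi$ run through the images under $\mathcal K^*$ of an orthonormal basis. We obtain
\begin{equation}\label{bessel}
\int_\Xi\|\mathcal Kf_\xi^\pm\|^2d\xi\le C\ep^n\|\mathcal K1_{Q'}\|_{HS}^2 ,
\end{equation}
where $HS$ denotes the Hilbert--Schmidt norm.

Take $\mathcal K=GU(jL)$. In cases (b) and (c), translating the medium by a lattice vector $k$ conjugates $\mathcal K$ by that translation. Therefore
\begin{align*}
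\E\|\mathcal K1_Q\|_{HS}^2&=\sum_k\E\|1_{Q+k}\mathcal K1_Q\|_{HS}^2\\
&=\sum_k\E\|1_Q\mathcal K1_{Q-k}\|_{HS}^2=\E\|1_Q\mathcal K\|_{HS}^2 .
\end{align*}
In case (a) the two ends of this identity are trivially equal. The unitary factor now drops out, and
$$
\E\|1_Q\mathcal K\|_{HS}^2=\E\|1_QG\|_{HS}^2
=(2\pi\ep)^{-n}\,\E\int_{\cB_\ep}\|1_Qg_X\|^2dX=(2\pi\ep)^{-n}\mu(\cB_\ep).
$$
The last step uses the periodicity of $\E1_{\cB_\ep}$ and $\|g_X\|=1$. So each term of the sum in \eqref{tele} has mean square at most $C\mu(\cB_\ep)$. Lemma \ref{reduce} and the second estimate of Theorem \ref{opnorm} complete the proof of \eqref{final}.

By Lemma \ref{few}, there are numbers $\ep_j\downarrow0$ such that $j^4\le\ell$ and $\mu(\cB(\ell/j,j^{-2}))\le j^{-4}$ whenever $\ep\le\ep_j$. Any $J(\ep)\to\infty$ with $\ep\le\ep_{J(\ep)}$ then satisfies $J^2\mu(\cB_\ep)\le J^{-2}$. This proves \eqref{est}. Since $u^\ep$ does not depend on $K$, a diagonal argument in $K$ produces $T_\ep$.
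\end{proof}

\begin{rem}
In estimating $I_t-U(t)$ we used only that the data are bounded in $L^2$ and satisfy \eqref{bessel}. Thus $\sup_{t\le K\ell}\|(I_t-U(t))f\|$ also tends to zero in mean square when $f=g_X$ is a single Gaussian, with $X$ uniformly distributed in $\Omega(0)$.
\end{rem}

\section{An example}
The two-dimensional torus carries smooth metrics whose geodesic flow is ergodic and has a positive Lyapunov exponent $\lambda_1$; see Donnay \cite{Do}. By uniformization, such a metric has the form $c(x)^{-2}|dx|^2$, with $c$ periodic with respect to a lattice in $\R^2$. Almost every ray of this medium is exponentially unstable. The flow is not uniformly hyperbolic, since a torus has no Anosov geodesic flow. Theorem \ref{main} applies to this medium for every $K$.

We show that the corresponding superposition of ordinary Gaussian beams fails at $t=K\ell$ as soon as $K>1/(2\lambda_1)$. Let $\psi_{t,X_0}$ be the first order beam of \cite{LR} with $M(0)=iI$, normalized in $L^2$, and put
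$$
I_t^{GB}f=(2\pi\ep)^{-n}\int_{\Omega(0)}\psi_{t,X_0}\langle f,g_{X_0}\rangle\,dX_0,\qquad \Pi=T(1_{\{|X|\le\ell^2\}}).
$$
With $\mathcal F=\partial X_t/\partial X_0$, the function $(2\pi\ep)^{-n}|\langle\psi_{t,X_0},g_X\rangle|^2$ is a Gaussian probability density in $X$ with covariance $\frac\ep2(I+\mathcal F\mathcal F^\top)$. For almost every $X_0$ we have $\|\mathcal F\|=\ep^{-K\lambda_1+o(1)}$, and so
$$
\|\Pi\psi_{t,X_0}\|^2\le\frac{C\ell^2}{\sqrt\ep\,\|\mathcal F\|}\longrightarrow0 .
$$
Since
$$
\|\Pi I_t^{GB}\|_{HS}^2\le(2\pi\ep)^{-n}\int_{\Omega(0)}\|\Pi\psi_{t,X_0}\|^2dX_0,
$$
dominated convergence and \eqref{bessel} show that $\Pi I_t^{GB}f_\xi^\pm\to0$ in mean square. On the other hand $(1-\Pi)U(t)f_\xi^\pm\to0$, by finite speed of propagation and the frequency localization in the proof of Lemma \ref{reduce}. As $\|f_\xi^\pm\|$ does not depend on $\ep$, we conclude that
$$
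\liminf_{\ep\to0}\int_\Xi\|(I_t^{GB}-U(t))f_\xi^\pm\|^2d\xi\ge\int_\Xi\|f_\xi^\pm\|^2d\xi .
$$
The error is at least as large as the solution.

\section{Higher order superpositions}
Let $\tilde P_l$ be the sum of $P_l$ and the coefficient of $\ep^l$ in \eqref{comp} with $h=V$. For a given $l$, this operator does not depend on the length of the expansions once they are long enough. Define $b_0=1$ and
$$
\partial_tb_l=-\sum_{j=1}^l\tilde P_jb_{l-j},\qquad b_l(0,X_0)=0\qquad(l\ge1).
$$
The superposition of order $k$ is $I_t^{(k)}=I_t[\sum_{l<k}\ep^lb_l]$.

\begin{thm}
Let $c\ge c_0>0$ be bounded with all its derivatives. For every $k\ge1$ and every $K$,
$$
\sup_{0\le t\le K\log(1/\ep)}\|I_t^{(k)}-U_V(t)\|\lessapprox\ep^k .
$$
\end{thm}
\begin{proof}
Append to the state the arrays $\cD^jb_l$, for $1\le l<k$ and $0\le j\le m+2(k-l)$, ordered first by $l$ and then by $j$. Include enough derivatives of $W$ and $\sigma$ to close their equations. Since $\tilde P_j$ has order at most $2j$, the enlarged system again has the form \eqref{tri}, with $B\star=0$ on scalars. The enlarged state vanishes at $t=0$. Lemmas \ref{pull}--\ref{key} therefore hold for it, with the same proofs. By Lemma \ref{expand} and the choice of the $b_l$,
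$$
\Big(\partial_t+\frac i\ep\hat H+\Op(V)\Big)I_t^{(k)}=\ep^kI_t[F]+O(\ep^k),
$$
with $F$ in the enlarged class $\cA$. Lemma \ref{key} and Duhamel's formula finish the proof.
\end{proof}

\noindent{\bf Remarks}
\begin{itemize}
\item Higher order terms do not reduce the damping error $J^2\mu(\cB_\ep)$ in \eqref{final}. This is a purely classical quantity. Oseledets' theorem gives no rate for it, and accordingly we obtain no explicit rate in \eqref{est} and no explicit $T_\ep$.
\item We do not prove that the damping or the average over the data can be omitted, and we make no claim about times that are powers of $1/\ep$.
\item Theorems \ref{opnorm} and \ref{apost} use only that $H$ is real and bounded with all its derivatives. Lemma \ref{few} also holds for every compactly supported $H$. After a cutoff in energy, the same estimates therefore apply to the Herman--Kluk propagator of a Schr\"odinger operator whose potential is bounded with all its derivatives, in any energy range with compact energy shells.
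\end{itemize}

\end{document}
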